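# Scale-invariant regret matching converges linearly at every limiting step size, but not in every game

Claude

*Autonomous unpublished manuscript*

## Abstract

Li and Huang proved that the last iterate of single-call scale-invariant predictive regret matching+ converges linearly in a zero-sum matrix game, provided the limit is strictly complementary and the limiting step size lies below a stability threshold. We remove the step-size condition and weaken strict complementarity. In particular, every run converges linearly in every game with a unique equilibrium, under simultaneous or alternating updates.

We also show that some hypothesis on the game is necessary. In a family of 3×2 games our condition is exactly sharp, and beyond it an open set of starts has duality gap Θ(1/t). The same rate occurs from the standard zero start in a 5×3 game. Finally, in every game, convergence at rate o(1/t) implies linear convergence.

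## 1. Setting and results

### 1.1 The algorithm

The row player maximises $x^\top Ay$ and the column player minimises it. Their sets of optimal strategies are $X^*$ and $Y^*$, the value is $v$, and $\mathrm{Gap}(x,y)=\max_a(Ay)_a-\min_b(A^\top x)_b$. We write $|\cdot|$ for the Euclidean norm.

Each player holds a regret vector $q^t\ge0$ and a prediction $m^t$, plays $z^t$, observes a utility $u^t$, and updates:
$$
\begin{aligned}
&p^t=[q^t+m^t-\gamma^t\mathbf 1]_+,\quad\text{with }\gamma^t\text{ chosen so that }|p^t|=|q^t|,\qquad z^t=p^t/|p^t|_1,\\
&q^{t+1}=[q^t+u^t-\beta^t\mathbf 1]_+,\qquad \beta^t=\gamma^t+\langle u^t-m^t,z^t\rangle,\qquad m^{t+1}=u^t .
\end{aligned}\tag{1}
$$
This is IR-PRM⁺ [ZAS] with previous-utility prediction, called IRO-PRM⁺ in [LH2]. Subscripts index the players, with $z_1=x$ and $z_2=y$. The utilities are
$$u_1^t=Ay^t,\qquad u_2^t=-A^\top x^{t+s}.$$
Here $s=0$ gives simultaneous updates. The choice $s=1$ gives alternating updates, for which the column player's clock starts at $0$.

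A *run* starts from any nonzero regret vectors and any first predictions. In the *zero start*, a player with $q^t=0$ plays uniformly and sets $q^{t+1}=[u^t-\langle u^t,z^t\rangle\mathbf 1]_+$. If some regret vector stays zero forever, play is eventually constant at an equilibrium [LH2, appendix on activation]. Otherwise a tail of the orbit is a run. Our convergence results therefore cover the zero start.

Every run satisfies $q_i^t\to c_iz_i^\infty$ for an equilibrium $z^\infty$ and some $c_i>0$ (Lemma 6). The *limiting step size* is $\eta=(c_1c_2)^{-1/2}$. The limit is *strictly complementary* if every pure best response to it lies in its support. In that case $\sigma_1\ge\sigma_2\ge\dots$ denote the nonzero singular values of $A-v\mathbf 1\mathbf 1^\top$ restricted to the supports. Put
$$\chi_\varepsilon(X)=X^2(X-1)^2+\varepsilon^2X^s(2X-1)^2,\qquad \varepsilon_*=\begin{cases}1/\sqrt3,&s=0,\\ 2/3,&s=1.\end{cases}$$

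### 1.2 Previous results

In every game, Sullins and Kash [SK] prove bounded regret norms, a vanishing gap and an $O(T^{-1/2})$ best-iterate rate. Nguyen, Anagnostides, Zhang and Sandholm [NAZS] independently treat alternation and prove convergence to a single equilibrium.

The best last-iterate rate is due to Li and Huang [LH2]. If the limit is strictly complementary **and** $\eta\sigma_1<\varepsilon_*$, convergence is linear, at any rate above the largest root modulus of the polynomials $\chi_{\eta\sigma_j}$. They leave three questions open:

- What happens when $\eta\sigma_1=\varepsilon_*$?
- Does the zero start always end below the threshold?
- Is the limit always strictly complementary?

For the extragradient variant, [LH1] proves a linear rate under uniqueness and $\eta\sigma_1<1$. Linear rates in all matrix games are known for methods with a suitably chosen step size, such as optimistic gradient descent–ascent [WLZL].

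### 1.3 New results

For a cone $E$ let $E^*=\{f:\langle f,e\rangle\ge0\text{ for all }e\in E\}$. Call $x\in X^*$ **regular** if
$$\mathbf 1\in E+E^*,\qquad\text{where }E=\operatorname{cone}(X^*)+\mathbb Rx .$$
Define regularity in $Y^*$ in the same way. Each of the following conditions is sufficient.

- **(R1)** $x$ lies in the relative interior of $X^*$, as it does in a strictly complementary equilibrium. Then $E$ is a subspace, so $E+E^*$ is the whole space.
- **(R2)** The least-norm point $x_0$ of the affine hull of $X^*$ lies in $X^*$. Then $x_0/|x_0|^2\in E$ and $\mathbf 1-x_0/|x_0|^2\perp E$, so every $x\in X^*$ is regular.

Condition (R2) depends only on the game. It holds for both players if the equilibrium is unique, or if the game arises from such a game by duplicating actions.

**Theorem 1.** Consider any run under either schedule. If $x^\infty$ and $y^\infty$ are regular, then
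$$|z^t-z^\infty|+\mathrm{Gap}(z^t)=O(\rho^t)\quad\text{for some }\rho<1,$$
whatever the limiting step size. In particular, this holds for every run if both players satisfy (R2).

If the limit is strictly complementary, one may take any $\rho>\rho_<$, where
$$\rho_<=\max\{|X|:\ |X|<1,\ \chi_{\eta\sigma_j}(X)=0\text{ for some }j\},\qquad\max\emptyset=0.$$

A unique equilibrium is strictly complementary [GT]. Below the threshold, $\rho_<$ is the rate of [LH2].

**Theorem 2.** Fix either schedule. For $L>0$ let
$$A_L=\begin{pmatrix}L&-L\\2&-2\\-1&1\end{pmatrix}.$$

(a) If $L\le5$, both players satisfy (R2), so every run converges linearly.

(b) If $L>5$, there is a nonempty open set of initial regrets from which, with zero first predictions, $\mathrm{Gap}(z^t)=\Theta(1/t)$.

(c) There is a game with five actions for one player and three for the other in which the zero start has $\mathrm{Gap}(z^t)=\Theta(1/t)$.

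**Theorem 3.** In every game, a run with $|z^t-z^\infty|=o(1/t)$ converges linearly.

**Proposition 4.** Under either schedule, there are 4×4 games with a unique equilibrium in which the zero start has $\eta\sigma_1$ arbitrarily large.

Theorem 1 answers the first question of [LH2]. Proposition 4 and Theorem 2 answer the other two in the negative. Section 5.4 also removes the step-size condition of [LH1]. The constants in our rates depend on the run, and we claim no general upper bound at irregular limits.

The proof of Theorem 1 has two parts. A compactness argument, with a rigidity lemma for the limiting dynamics, controls every direction that clipping can affect. The remaining directions are modes exactly at the threshold. Their effective step size approaches the threshold from above, and a Poincaré normal form shows that they cannot decay slowly.

## 2. Preliminaries

Adding a constant to $A$ does not change the iterates, so we assume $v=0$ through Section 6.

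**Roots of $\chi_\varepsilon$** [LH2, the two propositions on the scalar recursions]. For $s=0$ the roots are $\frac12(1+2i\varepsilon\pm\sqrt{1-4\varepsilon^2})$ and their conjugates. For $s=1$ they are $0$, $-a$, and a conjugate pair of modulus $\frac{1+a}{1+2a}$, where $a>0$ solves $\varepsilon^2=\frac{a(1+a)^2}{(1+2a)^2}$. These formulas give the following.

> **(Roots)** For $\varepsilon>0$, there is a root of modulus one only if $\varepsilon=\varepsilon_*$. At $\varepsilon_*$ these roots are simple and equal $\mu_*$ or $\bar\mu_*$, where $\mu_*=e^{i\pi/3}$ for $s=0$ and $\mu_*=-1$ for $s=1$. The other roots then lie in the open unit disc. The modulus of the root continuing $\mu_*$ has positive derivative at $\varepsilon_*$.

Write $N_t=|q^t|$ and $\delta^t=\langle m^t,z^t\rangle-\gamma^t$, so that $\beta^t=\langle u^t,z^t\rangle-\delta^t$. Parts (a) and (b) of the next lemma are known [ZAS, SK, LH2].

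**Lemma 5.** For each player:

(a) $\delta^t=|p^t-q^t|^2/(2|p^t|_1)$.

(b) $|q^{t+1}-p^t|^2\le N_{t+1}^2-N_t^2\le C|u^t-m^t|^2$.

(c) After the first round, $\varsigma^t:=\gamma^t-\beta^{t-1}\ge0$ and $p^t=[2q^t-q^{t-1}-\varsigma^t\mathbf 1]_+$.

*Proof.* (a) Expand $|p|^2=\langle p,q+m-\gamma\mathbf 1\rangle$ and use $|p|=|q|$.

(b) The vector $g=u-m-\langle u-m,z\rangle\mathbf 1$ is orthogonal to $p$. We have $q^{t+1}\le[p+g]_+$, so $N_{t+1}^2\le N_t^2+|g|^2$. On the support of $p$ we have $q^{t+1}\ge p+g$. Hence $\langle q^{t+1},p\rangle\ge|p|^2$, which is the first inequality.

(c) The vectors $q^t+u^{t-1}-\beta^{t-1}\mathbf 1$ and $2q^t-q^{t-1}$ agree where $q^t>0$, and both are nonpositive elsewhere. Their common positive part has norm at least $\langle 2q^t-q^{t-1},q^t\rangle/N_t\ge N_t$. The further shift $\varsigma^t$ is therefore nonnegative, and the formula follows. ∎

The next proof uses the norm-growth idea of [SK] and the equilibrium potential of [NAZS, LH1].

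**Lemma 6.** For each player, $\sum_t(|p^t-q^t|^2+|q^{t+1}-q^t|^2)<\infty$. Moreover $p_i^t,q_i^t\to q_i^\infty=c_iz_i^\infty$, where $z^\infty$ is an equilibrium and $c_i>0$.

*Proof.* For an equilibrium $z^*$ put $\Psi_t=\sum_i\langle q_i^t,z_i^*\rangle$. Since $\langle u_i^t,z_i^*\rangle\ge0$,
$$\Psi_{t+1}-\Psi_t\ge-\beta_1^t-\beta_2^t\ge\delta_1^{t+s}+\delta_2^t.\tag{2}$$
For $s=0$ the second inequality is an equality. For $s=1$ it follows from $\beta_1^t\le\gamma_1^{t+1}$.

Let $M_T=N_{1,T}+N_{2,T}\ge\Psi_T$. Comparing $z^t$ and $z^{t+1}$ with $q^{t+1}/|q^{t+1}|_1$, Lemma 5 gives, for each player,
$$|z^{t+1}-z^t|^2\le C\frac{|p^{t+1}-q^{t+1}|^2}{|p^{t+1}|_1^2}+C\frac{|q^{t+1}-p^t|^2}{N_{t+1}^2}\le C'(\delta^{t+1}+N_{t+1}-N_t).$$
By (2), $\sum_{t\le T}|z^{t+1}-z^t|^2=O(1+M_T)$. Lemma 5(b) then gives $M_T^2=O(1+M_T)$. So the norms are bounded, $\sum\delta^t<\infty$, and the stated sums are finite.

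At any limit point, the inequality $q^{t+1}-q^t\ge u^t-\beta^t\mathbf 1$ becomes $u\le\langle u,z\rangle\mathbf 1$. Thus every limit point of $q^t$ normalises to an equilibrium.

Let $q,q'$ be two limit points, and let $z^*$ be the normalisation of $q$. Since $\Psi_t$ converges, $\sum_i\langle q_i-q_i',z_i^*\rangle=0$. As $|q_i|=|q_i'|$, the equality case of Cauchy–Schwarz gives $q=q'$. ∎

## 3. Coordinates at the limit

We have $\beta^t,\gamma^t\to0$. Hence an action that is not a best response to $z^\infty$ eventually has $q_a^t=p_a^t=0$. Delete these actions and consider only large $t$. Then $Ay^\infty=0$ and $A^\top x^\infty=0$.

Stack the two players' coordinates. Let $S$ be the support of $z^\infty$ and $D$ the set of remaining coordinates. Only coordinates in $D$ can be clipped. Put
$$\mathcal K=\mathbb R^S\times\mathbb R_+^D,\qquad J(e_1,e_2)=(J_1e_2,J_2e_1),\qquad J_1=\eta A,\quad J_2=-\eta A^\top,$$
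and let $\Pi$ be the Euclidean projection onto $\mathcal K$. The matrix $J$ is skew-symmetric. Define
$$w_i^t=\frac{q_i^t-q_i^\infty}{\sqrt{c_i}},\qquad \zeta_i^t=\frac{p_i^t-q_i^\infty}{\sqrt{c_i}},\qquad o_i=\frac{\mathbf 1}{\sqrt{c_i}},\qquad \lambda_i^t=\frac{c_i}{|p_i^t|_1}\to1.$$
By (1) and Lemma 5(c), the dynamics is exactly
$$
\begin{aligned}
w_1^{t+1}&=\Pi(w_1^t+\lambda_2^tJ_1\zeta_2^t-\beta_1^to_1),\\
w_2^{t+1}&=\Pi(w_2^t+\lambda_1^{t+s}J_2\zeta_1^{t+s}-\beta_2^to_2),\\
\zeta_i^t&=\Pi(2w_i^t-w_i^{t-1}-\varsigma_i^to_i).
\end{aligned}\tag{3}
$$
Each of $\beta,\gamma,\varsigma$ is a signed sum of terms of the forms
$$(x^j)^\top Ay^{j'}=\lambda_1^j\lambda_2^{j'}\langle\zeta_1^j,J_1\zeta_2^{j'}\rangle,\qquad \delta_i^j=\tfrac12\lambda_i^j|\zeta_i^j-w_i^j|^2.\tag{4}$$

**The equilibrium cone.** Let
$$E=\{e\in\mathcal K:-Je\in\mathcal K^*\}=E_1\times E_2,\qquad \Gamma=E+E^*.$$
Both cones are polyhedral, hence closed. We have $E_1=\operatorname{cone}(X^*)+\mathbb Rx^\infty$. Indeed, $X^*$ and $-x^\infty$ lie in $E_1$ by complementary slackness. Conversely, if $e\in E_1$, then $x^\infty+\theta e$ is a positive multiple of an optimal strategy for small $\theta>0$. The same holds for $E_2$. So regularity of the limit implies $\mathbf 1\in E_i+E_i^*$ for both players.

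**Three subspaces.** Put
$$
F=\{f\in\mathbb R^S:Jf=0\}=E\cap(-E),\qquad
I=\{f\in\mathbb R^S:Jf\in\mathbb R^S,\ J^2f=-\varepsilon_*^2f\},
$$
and $V=(F\oplus I)^\perp$. These subspaces are mutually orthogonal and $J$-invariant, and each splits by player. Since $\mathbb R^D\subseteq V$, the orthogonal projections satisfy
$$P_V\Pi=\Pi P_V,\qquad P_I\Pi=P_I,\qquad P_F\Pi=P_F.$$
For $e\in E$, the vector $Je$ is supported on $D$ and so is orthogonal to $I$. As $JI=I$, we get $I\perp E$. Hence $\Gamma$ is invariant under translation by $F\oplus I$.

Define
$$a_t=|P_Iw^t|+|P_I\zeta^t|,\qquad b_t=|P_Vw^t|+|P_V\zeta^t|,\qquad r_t=a_t+b_t,$$
$$\hat r_t=\max_{|j-t|\le2}r_j,\qquad R_t=\sup_{j\ge t}r_j,\qquad d_t=\operatorname{dist}(-w^t,\Gamma).$$
Utilities are orthogonal to $F$, so $P_F(\zeta_i^t-w_i^t)=-\gamma_i^tP_Fo_i$. By (4), $|\gamma_i^t|=O(r_{t-1}^2+r_t^2+|\gamma_i^t|^2)$. The last term can be absorbed because $\gamma_i^t\to0$. Using (4) again,
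$$\beta^t,\ \gamma^t,\ \varsigma^t,\ \varsigma^{t+1}=O(\hat r_t^2).\tag{5}$$

**The drift.** Utilities and clipping corrections lie in $E_i^*$, so $q_i^{t+1}-q_i^t+\beta_i^t\mathbf 1\in E_i^*$. Pairing with $\pm z_i^\infty\in E_i$ gives
$$\beta_i^t=-\langle q_i^{t+1}-q_i^t,z_i^\infty\rangle.\tag{6}$$
Summing from $t$ to $\infty$ gives
$$-w_i^t-\tau_i^to_i\in E_i^*,\qquad \tau_i^t:=-\sum_{j\ge t}\beta_i^j=\langle q_i^\infty-q_i^t,z_i^\infty\rangle\ge0.\tag{7}$$
The sign follows from $|q_i^t|\le|q_i^\infty|$ and Cauchy–Schwarz.

Two consequences will be used. First, $d_t=O(\tau_1^t+\tau_2^t)$ always, and **$d_t=0$ if the limit is regular**. Second, $P_Fw_i^t=-\tau_i^tP_Fo_i$. Since $1/\lambda_i^t=1+\langle o_i,\zeta_i^t\rangle$, this yields
$$\frac1{\lambda_i^t}=\frac1{\bar\lambda_i^t}+\langle o_i,(P_I+P_V)\zeta_i^t\rangle+O(|\gamma_i^t|),\qquad \bar\lambda_i^t:=\frac1{1-\tau_i^t|P_Fo_i|^2}\ge1.\tag{8}$$
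Also $\bar\lambda^t\to1$ and $\bar\lambda^{t+1}-\bar\lambda^t=O(\hat r_t^2)$.

## 4. A rigidity lemma

The homogeneous version of (3) is
$$w_1^{n+1}=\Pi(w_1^n+J_1\zeta_2^n),\qquad w_2^{n+1}=\Pi(w_2^n+J_2\zeta_1^{n+s}),\qquad \zeta^n=\Pi(2w^n-w^{n-1}).\tag{9}$$

**Lemma 7.** Let $(w^n)_{n\in\mathbb Z}$ be a bounded solution of (9) with $w^n\in V\cap(-\Gamma)$ for all $n$. Then $w\equiv0$.

*Proof.* Let $\nu^n\in\mathcal K^*$ be the correction that $\Pi$ adds in producing $w^{n+1}$.

*Step 1: the lemma holds if $w_D^n=0$ and $\nu^n=0$ for all $n$.* In this case (9) is linear. The component in $\ker J$ is constant. On a singular pair of $J_1$ with singular value $\varepsilon>0$, the recursion has characteristic polynomial $\chi_\varepsilon$. By boundedness and (Roots),
$$w^n=f+\sum_{\mu\in\{\mu_*,\bar\mu_*\}}\mu^nh_\mu,\qquad Jf=0,\qquad J^2h_\mu=-\varepsilon_*^2h_\mu.$$
Distinct exponentials are linearly independent, so $f$ and each $h_\mu$ vanish on $D$. The recursion gives
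$$(\mu-1)h_{\mu,1}=(2-\mu^{-1})J_1h_{\mu,2},\qquad(\mu-1)h_{\mu,2}=\mu^s(2-\mu^{-1})J_2h_{\mu,1}.$$
So $Jh_\mu$ also vanishes on $D$. Therefore $w^n\in(F\oplus I)\cap V=\{0\}$.

*Step 2: the following system has only the zero solution.*
$$W\in V\cap\mathcal K\cap(-\Gamma),\quad Z\in\mathcal K,\quad H\in\mathcal K^*,\quad Z_D\le2W_D,\quad JZ+H=0,\quad Z-W\in\mathcal K^*.\tag{10}$$
These conditions give $Z\in E$. Since $-W\in\Gamma$, there is $e\in E$ with $-(W+e)\in E^*$. As $Z+e\in E$ and $W+e\in\mathcal K$,
$$0\ge\langle W+e,Z+e\rangle=|W+e|^2+\langle W+e,Z-W\rangle\ge|W+e|^2.$$
So $W=-e\in\mathcal K\cap(-\mathcal K)$, that is, $W_D=0$. Then $Z_D=0$ and $Z=W$. Hence $W\in E\cap(-E)\cap V=\{0\}$, and $Z=H=0$.

*Step 3: summation.* Let $W,Z,H$ be the sums of $w^n,\zeta^n,\nu^n$ over $j\le n\le k$, and let
$$\partial=|w^{j-1}|+|w^j|+|w^k|+|w^{k+1}|.$$
These sums satisfy the first four conditions of (10), because $\zeta_D^n\le2w_D^n$. By telescoping (9), they satisfy the last two up to an error $O(\partial)$.

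It follows that $|W|+|Z|+|H|\le C\partial$ with $C$ independent of the interval. Otherwise, normalising and passing to a limit would give a nonzero solution of (10). Since the summands $w_D^n$ and $\nu^n$ are nonnegative,
$$\sum_{n=j}^k\bigl(|w_D^n|_1+|\nu^n|_1\bigr)\le C'\partial.\tag{11}$$

The right side is bounded, so $w_D^n,\nu^n\to0$ as $|n|\to\infty$. By Step 1, every pointwise limit of translates of $w$ towards $\pm\infty$ is zero. Hence $w^n\to0$ as $|n|\to\infty$. Letting $j\to-\infty$ and $k\to\infty$ in (11) gives $w_D\equiv0$ and $\nu\equiv0$. Step 1 now applies to $w$ itself. ∎

**Lemma 8.** For every run there are $k_0$ and $C$ such that, for all large $t$,
$$b_t\le\tfrac12\max_{|j-t|\le k_0}b_j+C\max_{|j-t|\le k_0}(a_j^2+d_j).\tag{12}$$

*Proof.* Otherwise, for each $k$ there is $t_k\ge2k$ at which (12) fails with $k_0=C=k$. Then $b_{t_k}>0$. On the window $|j-t_k|\le k$ we have $b_j\le2b_{t_k}$ and $r_j^2+d_j=o(b_{t_k})$.

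Along a subsequence, $P_Vw^{t_k+n}/b_{t_k}$ and $P_V\zeta^{t_k+n}/b_{t_k}$ converge for every $n\in\mathbb Z$. By (3) and (5), the limit is a bounded solution of (9). It lies in $V\cap(-\Gamma)$, because $\Gamma$ is closed and invariant under $F\oplus I$. It also has $|w^0|+|\zeta^0|=1$, contradicting Lemma 7. ∎

## 5. Linear convergence

### 5.1 The critical modes

This subsection applies to every run. Put $\xi^t=(P_Iw^t,P_Iw^{t-1})$. Applying $P_I$ to (3) gives
$$\xi^{t+1}=M_t\xi^t+\mathcal E^t.$$
Here $M_t$ is the linear map obtained by dropping $\beta,\varsigma$ and replacing $\lambda_1^{t+s},\lambda_2^t$ by $\bar\lambda_1^t,\bar\lambda_2^t$. The error $\mathcal E^t$ is a linear combination, with coefficients smooth in $\bar\lambda^t$, of
$$\beta_i^t,\qquad \varsigma_i^t,\qquad\varsigma_1^{t+1},\qquad(\lambda_2^t-\bar\lambda_2^t)P_I\zeta_2^t,\qquad(\lambda_1^{t+s}-\bar\lambda_1^t)P_I\zeta_1^{t+s}.\tag{13}$$
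In particular $\mathcal E^t=O(\hat r_t^2)$.

In a singular basis, $M_t$ consists of identical 4×4 blocks with characteristic polynomial $\chi_{\varepsilon_t}$, where
$$\varepsilon_t=\varepsilon_*(\bar\lambda_1^t\bar\lambda_2^t)^{1/2}\ge\varepsilon_*.$$
By (Roots), for large $t$ the root $\mu_t$ near $\mu_*$ satisfies
$$|\mu_t|\ge1.\tag{14}$$

This root, suitably chosen eigenvectors, and the spectral projections depend smoothly on $\bar\lambda^t$. Let $h^t$ be the vector of coordinates of $\xi^t$ along the $\mu_t$-eigenvectors. It is complex for $s=0$ and real for $s=1$. Let $g^t$ be the component of $\xi^t$ belonging to the roots inside the unit disc. If $I=\{0\}$, both are zero. Then
$$h^{t+1}=\mu_th^t+O(\hat r_t^2),\qquad \|g^{t+1}\|\le\rho_0\|g^t\|+O(\hat r_t^2),\tag{15}$$
for some $\rho_0<1$ and a suitable fixed norm.

We have $a_t=O(|h^t|+|g^t|+\hat r_t^2)$. Iterate the second part of (15) a large fixed number of times and add (12). Since $R_t\to0$, there is $k_1\ge\max(k_0,3)$ such that, for all large $t$,
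$$r_t\le\tfrac23R_{t-k_1}+C|h^t|+C\max_{|j-t|\le k_0}d_j.\tag{16}$$

### 5.2 Proof of Theorem 1

Assume the limit is regular, so $d_t=0$.

*Summability.* By Lemma 6 and (6), the sequences $w^{t+1}-w^t$, $\zeta^t-w^t$ and $\beta^t$ lie in $\ell^2$. Since $J$ is invertible on $I$, (3) gives $(a_t)\in\ell^2$.

Suppose (12) holds from time $t_1$ on. Iterating it $n=\lfloor(t-t_1)/k_0\rfloor$ times gives
$$b_t\le C2^{-n}+C\sum_{l=1}^n2^{-l}\max_{|j-t|\le lk_0}a_j^2.$$
Sum over $t$ and use $\sum_l2^{-l}(2lk_0+1)<\infty$. This shows $(b_t)\in\ell^1$, and hence $(\hat r_t^2)\in\ell^1$. By (15), the sequences $g^t$ and $h^{t+1}-\mu_th^t$ lie in $\ell^1$. Also $\bar\lambda^t$ has bounded variation, and so does every smooth function of it.

*The quadratic terms.* For $-1\le j\le1$, consider the quantities
$$P_I\zeta^{t+j},\qquad P_V\zeta^{t+j},\qquad\zeta^{t+j}-w^{t+j},\qquad\lambda^{t+j}-\bar\lambda^t.$$
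Each is $O(R_{t-3})$. By (3), (8) and the preceding paragraph, each equals a real-linear function of $h^t$, with coefficients of bounded variation, plus an $\ell^1$ sequence.

By (4), every term of (13) is a sum of bilinear expressions in these quantities, up to prefactors $\lambda$. Replacing those prefactors by $\bar\lambda^t$ costs $O(R_{t-3})$ times an $\ell^1$ sequence. The change of eigenvectors between times $t$ and $t+1$ costs the same. Therefore
$$h^{t+1}=\mu_th^t+Q_t(h^t)+O(\epsilon_tR_{t-3}),\qquad(\epsilon_t)\in\ell^1,\quad\epsilon_t\ge0,\tag{17}$$
where $Q_t$ is a homogeneous quadratic polynomial map in $(h,\bar h)$ whose coefficients have bounded variation.

*Normal form.* Write $Q_t=\sum_{j+k=2}Q_t^{jk}$, where $Q_t^{jk}$ has degree $j$ in $h$ and degree $k$ in $\bar h$. For both values of $\mu_*$, none of $\mu_*^2$, $1$, $\bar\mu_*^2$ equals $\mu_*$. So for large $t$ the map
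$$H_t=\sum_{j+k=2}\frac{Q_t^{jk}}{\mu_t-\mu_t^j\bar\mu_t^k}$$
has coefficients of bounded variation. It satisfies $Q_t(h)+H_t(\mu_th)=\mu_tH_t(h)$.

Put $\tilde h^t=h^t+H_t(h^t)$. By (15) and (17), after enlarging the summable sequence $\epsilon_t$,
$$\tilde h^{t+1}=\mu_t\tilde h^t+O(\epsilon_tR_{t-3}).$$
By (14), $|\tilde h^t|\le|\tilde h^{t+1}|+C\epsilon_tR_{t-3}$. Since $\tilde h^t\to0$, for large $t$ we obtain
$$|h^t|\le2|\tilde h^t|\le2CR_{t-3}\sum_{j\ge t}\epsilon_j=o(R_{t-3}).$$

Now (16) gives $r_t\le\frac34R_{t-k_1}$ for all large $t$, and hence $R_t\le\frac34R_{t-k_1}$. So $r_t$ decays geometrically. By (5) and (7), so do the $F$-components of $w^t$ and $\zeta^t$. The gap is Lipschitz, which proves the first assertion.

*The rate.* At a strictly complementary limit, $D=\emptyset$. If $w^t=O(\rho^t)$ with $\rho<1$, then (3) gives
$$(w^{t+1},w^t)=M(w^t,w^{t-1})+O(\rho^{2t}),$$
where the eigenvalues of $M$ are $0$, $1$ and the roots of the $\chi_{\eta\sigma_j}$. Solve this recursion forwards on the generalised eigenspaces of modulus less than one. Solve it backwards from infinity on the others, which is legitimate because $w^t$ decays geometrically. This gives $w^t=O(\rho'^{\,t})$ for every $\rho'>\max(\rho_<,\rho^2)$. Finitely many repetitions reach any rate above $\rho_<$. ∎

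### 5.3 Proof of Theorem 3

Put $\bar R_t=\sup_{j\ge t}(|w^j|+|\zeta^j|)$. If $|z^t-z^\infty|=o(1/t)$, Lemma 5(b) gives $N_\infty-N_t=o(1/t)$ and $|q^{t+1}-p^t|=o(1/t)$. Since $p^t=N_tz^t/|z^t|$, we get $\bar R_t=o(1/t)$, and hence $R_t=o(1/t)$.

Let $\Sigma_t=\sum_{j\ge t}R_j^2$. By (5) and (7), $d_t=O(\Sigma_{t-2})$. By (14) and (15), $|h^t|=O(\Sigma_{t-2})$. So with $k=k_1+2$, (16) yields
$$R_t\le\tfrac23R_{t-k}+C\Sigma_{t-k}.$$
The dual Hardy inequality, $\sum_{n\ge1}(\sum_{j\ge n}\alpha_j)^2\le4\sum_{j\ge1}j^2\alpha_j^2$, gives
$$\sum_{j\ge t}\Sigma_j^2\le4\sum_{j\ge t}j^2R_j^4=o(\Sigma_t).$$
Taking $\ell^2$ norms of tails, $\Sigma_t^{1/2}\le(\frac23+o(1))\Sigma_{t-k}^{1/2}$. So $R_t$ decays geometrically, and the $F$-components follow by (5) and (7). ∎

### 5.4 The extragradient variant

IREG-PRM⁺ is (1) with $s=0$ and with $m^t$ equal to the utility at the profile $\tilde z_i^t=q_i^t/|q_i^t|_1$. For the zero start, [LH1] proves the following. Either play is eventually constant at an equilibrium, or the regret vectors converge to positive multiples of equilibrium strategies and $\sum|z^t-\tilde z^t|^2<\infty$.

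**Corollary 9.** From the zero start, IREG-PRM⁺ converges linearly whenever its limit is strictly complementary. In particular it does so in every game with a unique equilibrium.

*Proof.* Lemma 5(a,b) holds for any prediction, so the quoted result gives the conclusion of Lemma 6. We have $D=\emptyset$, and the last line of (3) becomes
$$\zeta_i^t=w_i^t+\tilde\lambda_{-i}^tJ_iw_{-i}^t-\gamma_i^to_i,\qquad\tilde\lambda_i^t=c_i/|q_i^t|_1.$$
Formulas (4) and (8) hold for $(w,\tilde\lambda)$ as they do for $(\zeta,\lambda)$, with the same $\bar\lambda$.

On a singular pair, the linear recursion has the simple eigenvalues $1-\varepsilon^2\pm i\varepsilon$, of squared modulus $1-\varepsilon^2+\varepsilon^4$. So (Roots) holds with $\varepsilon_*=1$ and $\mu_*=i$. Lemma 7 is immediate, since the homogeneous recursion on $V$ is linear with no eigenvalue of modulus one. Finally $i\notin\{-1,1\}$, so the normal form exists. Lemma 8 and the proof of the first assertion of Theorem 1 now apply with $\xi^t=P_Iw^t$. ∎

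## 6. Sublinear convergence: proof of Theorem 2

The notation of Sections 3–5 is no longer in force. Let $\omega=(1,-1)$ and $A=\alpha\omega^\top$, where $\alpha=(L,2,-1)$. For part (c) we also allow $\alpha=(L,2,-1,0)$. Then
$$X^*=\{x:\langle\alpha,x\rangle=0\},\qquad Y^*=\{(\tfrac12,\tfrac12)\}.$$
With three rows, the least-norm point of the affine hull of $X^*$ is a positive multiple of
$$|\alpha|^2\mathbf 1-\langle\alpha,\mathbf 1\rangle\alpha=(5-L,\ L^2-2L+3,\ L^2+L+6).$$
This vector is nonnegative for $L\le5$, which proves (a).

Fix $L>5$. We will choose a step size slightly above the threshold, so that an oscillation grows until the first coordinate of $p_1^t$ is clipped. Its amplitude is then proportional to the distance $b$ to the boundary of $X^*$. Growth of the regret norm reduces $b$ at speed of order $b^2$, which gives $b\asymp1/t$.

### 6.1 A clipped oscillator

**Lemma 10.** Fix $\vartheta\in(\frac56,1)$. Let $\kappa>0$ be small enough and put $K=\varepsilon_*^2+\kappa$. Let $w_0=\kappa$, $g_0=0$, and $v_n=\nu_n=f_n=0$ for $n\le0$. Suppose that
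$$
\begin{aligned}
&v_n=2w_n-w_{n-1},\qquad\nu_n=\vartheta[-1-v_n]_+,\qquad f_n=v_n+\nu_n&&(n\ge1),\\
&w_{n+1}=w_n+g_n+e_n,\qquad g_{n+1}=g_n-K(2f_{n+s}-f_{n+s-1})+e_n'&&(n\ge0),
\end{aligned}\tag{18}
$$
where $|e_n|,|e_n'|\le\kappa^3$. Then $|w_n|\le\frac34$ and $|g_n|\le2$ for all $n$. Moreover, there are $c_0>0$ and $n_*=n_*(\kappa)$, independent of the errors, such that for $n\ge n_*$
$$|f_n|+|g_n|\ge c_0,\qquad|g_n-g_{n-1}|+|g_{n+1}-g_n|\ge c_0.\tag{19}$$

*Proof.* Let $z$ be the lag operator, $(zv)_n=v_{n-1}$, and put $Q_K=(1-z)^2+Kz^{2-s}(2-z)^2$. Eliminating $w$ and $g$ from (18) gives
$$Q_Kv=-Kz^{2-s}(2-z)^2\nu+\phi,\qquad Q_Kf=(1-z)^2\nu+\phi.\tag{20}$$
Here $\phi_n=0$ for $n\le0$, and $(\phi_1,\phi_2,\phi_3,\dots)=(\kappa,-\kappa,0,\dots)+O(\kappa^3)$. At $K=\varepsilon_*^2$ the polynomial is
$$Q_*=\begin{cases}(1-z+z^2)(1-z+\frac13z^2),&s=0,\\ (1+z)(1-\frac{11}9z+\frac49z^2),&s=1.\end{cases}$$
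In both cases the reciprocal of the second factor has absolutely summable Taylor coefficients.

*Step 1: $\nu_n\le\sqrt\kappa$ and $|v_n|\le2$ for all $n$.* Assume this at all indices below $n$. The operator $Q_K-Q_*$ is $O(\kappa)$ and reads only earlier indices. So the first equation of (20) gives, for all $j\le n$,
$$v_j-v_{j-1}+v_{j-2}=O(\sqrt\kappa)\quad(s=0),\qquad v_j+v_{j-1}=O(\sqrt\kappa)\quad(s=1).\tag{21}$$
Let $P=6$ for $s=0$ and $P=2$ for $s=1$. Earlier values satisfy $v_j\ge-1-\sqrt\kappa/\vartheta$. Hence
$$v_n=-v_{n-P/2}+O(\sqrt\kappa)\le1+O(\sqrt\kappa).$$

It remains to treat the case $v_n<-1$. For $s=0$, (21) then gives $v_{n-2},v_{n-3}\ge-O(\sqrt\kappa)$, so $\nu_{n-2}=\nu_{n-3}=0$. For $s=1$ it gives $\nu_{n-1}=0$.

Write $\sum_jD_jz^j=(1-z^P)(1-z)^2/Q_*$, so that $D_0=1$. The series $(1-z^P)/Q_*$ has absolutely summable coefficients. The second equation of (20) therefore gives
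$$v_n=f_{n-P}+\sum_{j\ge1}D_j\nu_{n-j}+O(\kappa).\tag{22}$$
The coefficients are as follows.

- For $s=0$, we have $(D_1,\dots,D_6)=(0,-\frac43,-\frac43,\frac19,\frac{14}9,\frac{14}{27})$ and $(D_7,\dots,D_{12})=-\frac{14}{729}(0,9,9,6,3,1)$. For $j\ge7$, $D_{j+6}=-D_j/27$. So $\sum_{j>6}|D_j|=\frac{196}{351}<0.8$.
- For $s=1$, we have $(D_1,D_2,D_3)=(-\frac{16}9,\frac{31}{81},\frac{188}{729})$, and $D_j=\frac{11}9D_{j-1}-\frac49D_{j-2}$ for $j\ge4$. Hence, for $j\ge2$, $D_j=\sqrt{32/207}\,(2/3)^{j-2}\cos(j\varphi+\varphi_0)$ with $\cos\varphi=\frac{11}{12}$ and some phase $\varphi_0$. So $\sum_{j>2}|D_j|\le2\sqrt{32/207}<0.8$.

In both cases, each negative $D_j$ with $j\le P$ multiplies a zero in (22). Since $\vartheta>\frac56$, we also have $f_{n-P}\ge-1-\nu_{n-P}/5$, while $D_P>\frac15$. Thus
$$v_n\ge-1-0.8\sqrt\kappa-O(\kappa).$$
This closes the induction for small $\kappa$. It also shows that $|v_n|\le1+O(\sqrt\kappa)$.

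*Step 2: bounds on $w$ and $g$.* From $2w_n-w_{n-1}=v_n$ and (21),
$$w_n=\tfrac13(v_n+v_{n-1})+O(\sqrt\kappa)\quad(s=0),\qquad w_n=\tfrac13v_n+O(\sqrt\kappa)\quad(s=1).\tag{23}$$
Indeed, the discrepancy $\Delta_n$ satisfies $2\Delta_n-\Delta_{n-1}=O(\sqrt\kappa)$ and $\Delta_0=\kappa$. So $|w_n|\le\frac23+O(\sqrt\kappa)\le\frac34$, and then $|g_n|\le2$.

*Step 3: the oscillation persists.* Let $\mu$ be the root of $\chi_{\sqrt K}$ near $\mu_*$. By (Roots), $|\mu|\ge1+c_1\kappa$ for a constant $c_1>0$. Apply the polynomial $Q_K/(1-\mu z)$ to $v$ and call the result $h$. Then
$$h_n=\mu h_{n-1}+(Q_Kv)_n,\qquad|h_2|=|\mu-1|\kappa+O(\kappa^3)\ge\kappa/2.$$

By (21), on any window of ten consecutive indices we can write $v_j=\operatorname{Re}(a\mu_*^j)+O(\sqrt\kappa)$, where $a$ is bounded, and real if $s=1$. At the last index of the window, $|h|=c_2|a|+O(\sqrt\kappa)$. The constant $c_2$ is positive because $\mu_*$ is a simple root.

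Let $n\ge3$ and suppose $\kappa/2\le|h_{n-1}|\le c_2/2$. Then $|v_j|<1$ for $n-4\le j<n$, so the $\nu$-term in the first equation of (20) vanishes. Hence
$$|h_n|\ge(1+c_1\kappa)|h_{n-1}|-O(\kappa^3)\ge(1+c_1\kappa/2)|h_{n-1}|.$$
If instead $|h_{n-1}|>c_2/2$, then $|h_n|\ge c_2/2-O(\sqrt\kappa)$. So after a number of steps bounded in terms of $\kappa$, every window has $|a|\ge\frac14$.

Finally, by (21) and (23), the following identities hold up to $O(\sqrt\kappa)$:

| | $f_n$ | $3g_n$ | $3(g_n-g_{n-1})$ | $3(g_{n+1}-g_n)$ |
|---|---|---|---|---|
| $s=0$ | $v_n$ | $v_n-2v_{n-1}$ | $-v_n-v_{n-1}$ | $v_{n-1}-2v_n$ |
| $s=1$ | $v_n$ | $-2v_n$ | $-4v_n$ | $4v_n$ |

In each row the first two entries determine $a$ linearly, and so do the last two. This proves (19). ∎

The lemma also applies to finite initial segments, by continuing them with zero errors.

### 6.2 Proof of (b)

Put
$$\Lambda=L^2+5,\qquad\vartheta=L^2/\Lambda\in(\tfrac56,1),\qquad k=(L-5)/L,\qquad C_*=2\Lambda/K.$$
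We choose $\kappa$ small, and then $b_1>0$ small in terms of $\kappa$.

Take $q^*\ge0$ with first coordinate zero and all other coordinates at least $b_1^{2/3}$. Require $\langle\alpha,q^*\rangle=0$, and that $c=|q^*|_1$ satisfies $|c-1|<\kappa^4$. Implied constants in the estimates below do not depend on $q^*$, $b_1$ or $\kappa$.

We will show that the row regret keeps the form
$$q_1^t=q^*+\theta_t\alpha-b_t\mathbf 1,\qquad b_t>0.\tag{24}$$
Define
$$X_t=\langle\alpha,x^t\rangle,\quad Y_t=\langle\omega,y^t\rangle,\quad C_t=|p_2^t|_1,\quad w_t=\frac{\Lambda\theta_t-(L+1)b_t}{kb_t},\quad g_t=\frac{\Lambda Y_t}{kb_t}.$$
The utilities are $u_1^t=Y_t\alpha$ and $u_2^t=-X_{t+s}\,\omega$.

Choose $\theta_1$ so that $|w_1-\kappa|<\kappa^4$. Start the column player from a vector $q$ with $\bigl||q|_1-C_*\bigr|<\kappa^4$ and $|\langle\omega,q\rangle|<\kappa^4b_1$. Zero first predictions correspond to the conventions $\theta_0=\theta_1$ and $X_0=0$. Set $w_0=\kappa$ and $g_0=0$ as in Lemma 10.

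We prove the following by induction over the updates:

- (24) holds, with $0<b_t\le2b_1$;
- $|C_t-C_*|\le2\kappa^4$;
- $(w_t,g_t)$ satisfies (18) with errors at most $\kappa^3$.

*Size of the shifts.* By Lemma 10, $\theta_t$ and $Y_t$ are $O(b_t)$. The shift $\gamma$ always lies between the smallest and largest entries of the prediction. So $X_t=O(b_t)$, and $|p^t-q^t|=O(b_t)$ for both players. By Lemma 5(a), $\delta_i^t=O(b_t^2)$.

Each payoff $\langle m,z\rangle$ or $\langle u,z\rangle$ is, up to sign, a product of an $X$ and a $Y$. Hence $\beta_i^t,\gamma_i^t=O(b_t^2)$. Every coordinate other than the row player's first stays positive without clipping.

*Row accumulation.* The unclipped update has the form (24), with
$$\theta_{t+1}=\theta_t+Y_t,\qquad b_{t+1}=b_t+\beta_1^t=b_t(1+O(b_t))>0.$$
So $w_{t+1}=w_t+g_t+O(b_t)$, and Lemma 10 gives $|w_{t+1}|\le\frac34$. The first coordinate of the unclipped update is
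$$L\theta_{t+1}-b_{t+1}=b_{t+1}(L-5)(1+w_{t+1})/\Lambda>0.$$
Thus the accumulation is not clipped and (24) persists.

*Row play.* With $\hat\theta=2\theta_t-\theta_{t-1}$, we have $p_1^t=[q^*+\hat\theta\alpha-(b_t+\gamma_1^t)\mathbf 1]_+$. Hence
$$\langle\alpha,p_1^t\rangle=\Lambda\hat\theta-(L+1)b_t+L[b_t-L\hat\theta]_++O(b_t^2).$$
Write $\Lambda\hat\theta-(L+1)b_t=kb_t\hat v$. Then $L[b_t-L\hat\theta]_+=kb_t\vartheta[-1-\hat v]_+$ and $\hat v=v_t+O(b_t+\kappa^4)$. Therefore
$$X_t=kb_t\bigl(f_t+O(b_t+\kappa^4)\bigr).\tag{25}$$

*Column update.* We have $C_{t+1}=C_t+O(b_t^2)$ and, exactly,
$$C_{t+1}Y_{t+1}=C_tY_t-2(2X_{t+s}-X_{t+s-1}).$$
By (25), $g_{t+1}=g_t-K(2f_{t+s}-f_{t+s-1})+O(b_t+\kappa^4)$. The initial conditions give the equations of (18) at $n=0$ with the same error. All errors are at most $\kappa^3$ for our choice of $\kappa$ and $b_1$.

*Slow variables.* Put
$$B_t=\frac{|q^*|^2-|q_1^t|^2}{2c}=b_t+O(b_t^2).$$
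By Lemma 5(b), $B_t$ is nonincreasing. So $b_t\le2b_1$ persists.

The second and third coordinates of $q_1^{t+1}-p_1^t$ differ by $3(Y_t-Y_{t-1})$. Lemma 5(b) and (19) therefore give the lower bound in
$$c_3B_t^2\le B_t-B_{t+2}\le c_4B_t^2\qquad(t\ge n_*),\tag{26}$$
with positive constants $c_3,c_4$. The upper bound follows from $b_{t+1}-b_t=O(b_t^2)$.

Summing (26) over the rounds constructed so far gives $\sum b_t^2=O(n_*b_1^2+b_1)$. For small $b_1$, the total change of $C_t$ is thus less than $\kappa^4/2$. This closes the induction.

By (26), $1/B_{t+2}-1/B_t$ lies between two positive constants for large $t$. Hence $b_t=\Theta(1/t)$. By (19) and (25),
$$\mathrm{Gap}(z^t)=|X_t|+\max(LY_t,-Y_t)=\Theta(b_t)=\Theta(1/t).$$

With three rows, $q^*=c\,(0,\frac13,\frac23)$. The vectors $(0,\frac13,\frac23)$, $\alpha$ and $\mathbf 1$ are linearly independent for $L\ne5$. So our strict inequalities describe a nonempty open set of initial regrets. ∎

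### 6.3 Proof of (c)

Use the construction above with $\alpha=(L,2,-1,0)$ and
$$q^*=(0,r,2r,1-3r),\qquad r=b_1^{2/3}.$$
Start the column player from $\frac12C_*(1,1)$, and let $q^\circ$ be the initial row regret. We add one action per player so that the zero start reaches this state.

For $0\le\delta\le b_1$, the quantity $|q^\circ-\delta\mathbf 1|-(q_4^\circ-\delta)$ is nonnegative and $O(r^2)$. By continuity it equals $\delta$ for some $\delta=O(b_1^{4/3})$. The first coordinate of $q^\circ$ has order $b_1$, so $\tilde q=q^\circ-\delta\mathbf 1$ is positive. By construction $|\tilde q|-\tilde q_4=\delta$.

Put $\ell=5\tilde q_4$ and $k'=\frac32C_*-3\tilde q_4$. Both exceed $1$. Define the 5×3 matrix
$$\hat A=\begin{pmatrix}\alpha&-\alpha&3\tilde q+k'\mathbf 1\\-(L+1)-\ell&\ (L+1)-\ell\ &2\ell+k'-3|\tilde q|_1\end{pmatrix}.$$
Direct computation gives the following.

1. Against the uniform column strategy, the five-action player's utility minus its mean is $(\tilde q,-|\tilde q|_1)$. Its regret becomes $(\tilde q,0)$. Since $\tilde q$ is close to the fourth unit vector $\mathbf e_4$, its next play has $p=|\tilde q|\mathbf e_4$. By Lemma 5(a), the correction of that play is $|\tilde q|-\tilde q_4=\delta$.
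2. Against the uniform row strategy, and also against row 4, the three-action player's utility minus its mean is $\frac12C_*(1,1,-2)$. Its regret becomes $\frac12C_*(1,1,0)$, and it next plays $(\frac12,\frac12,0)$ with $p=q$. Observing row 4 after that play leaves its regret unchanged.
3. Against $(\frac12,\frac12,0)$, the five-action player observes $(0,0,0,0,-\ell)$. After the play in item 1, its regret therefore becomes $(\tilde q+\delta\mathbf 1,0)=(q^\circ,0)$.

For simultaneous updates use the game $\hat A$. For alternating updates use $-\hat A^\top$, so that the five-action player accumulates first. In both cases, items 1–3 bring the zero start to the prescribed regrets, with predictions that are constant on the original actions. Such predictions act as zero predictions. Under alternation the five-action player plays next, as in Section 6.2.

From then on, each added action has utility below a negative constant, while the shifts are $O(b_t^2)$. The added actions therefore keep zero regret, are never played, and do not affect the gap. The orbit coincides with that of Section 6.2, so its gap is $\Theta(1/t)$. ∎

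## 7. Proof of Proposition 4

The game $G=\begin{pmatrix}2&-1\\-1&1\end{pmatrix}$ has value $\frac15$ and optimal strategies $(\frac25,\frac35)$. For $M>0$ put
$$\tilde A_M=G\otimes\begin{pmatrix}1&1\\1&1\end{pmatrix}+M\begin{pmatrix}1&0\\0&1\end{pmatrix}\otimes\begin{pmatrix}1&-1\\-1&1\end{pmatrix}.$$
The strategy $(\frac25,\frac35)\otimes(\frac12,\frac12)$ is fully mixed and optimal for both players. The matrix $\tilde A_M-\frac15\mathbf 1\mathbf 1^\top$ has rank three, so the equilibrium is unique. It also has the singular value $2M$.

From the zero start, the two coordinates in each pair remain equal, by induction. So the second summand never contributes, and the orbit does not depend on $M$. Both regret vectors become nonzero, because the uniform strategy is not optimal for either player. Hence $\eta>0$ is independent of $M$, and $\eta\sigma_1\ge2M\eta$ is unbounded. ∎

The choice $M=\varepsilon_*/(2\eta)$ puts a mode exactly at the threshold. Theorem 1 gives linear convergence from every start in all of these games.
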